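\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[$K_0$ of exchange rings of type I]
{$\mathbf{K}_0$ of exchange rings of type I.\\ Unit-regularity versus prime factor rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{prodef}[theo]{Proposition and Definition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CV}{\mathcal{V}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\ZA}{\mathbf{A}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\KO}{\mathbf{K}_0}
\newcommand{\KI}{\mathbf{K}_1}
\newcommand{\ep}{\varepsilon}
\newcommand{\is}{\simeq}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
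\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
Let $R$ be an exchange ring whose primitive factor rings have nonzero socle. We prove that $R$ has stable rank one if and only if these factor rings are directly finite, if and only if $\KO(R)$ is free on a natural family of generators; in this case $\KO(R)$ is a dimension group. This extends a theorem of Baccella and Spinosa on semiartinian regular rings. Stable rank one can still be tested on prime factor rings when fewer than $2^{\aleph_0}$ primitive factor rings have zero socle. The bound is sharp: we construct a countable regular ring which is not unit-regular, although all its prime factor rings are. Finally, up to cardinality $\aleph_1$, the ordered groups $\KO(R)$ of semiartinian unit-regular rings are shown to be the interpolation groups with order-unit which contain no copy of the chain $\BQ$. This description fails in cardinality $\aleph_2$.
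\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

All factor rings of a unit-regular ring are directly finite, and it is an old problem to decide for which von Neumann regular rings the converse holds (see the open problems in \cite{Go}). Two positive results are the background of this work. Fisher and Snider \cite{FS} proved that a regular ring with artinian primitive factor rings is unit-regular, and Yu \cite{Yu} proved that an exchange ring with the same property has stable rank one. Baccella and Spinosa, in the Main Theorem of \cite{BS}, showed that a semiartinian regular ring $R$ is unit-regular if and only if its factor rings are directly finite, if and only if $\KO(R)$ has a \emph{simp-basis}, that is, a basis of projective modules matched in a specific way with the simple modules. On the negative side, directly finite regular rings which are not unit-regular were built by Bergman \cite[Example 5.10]{Go} and, with $2$-comparability, by Ara, O'Meara and Tyukavkin \cite[Example 3.2]{AOT}. We claim no novelty for the bare fact that the converse needs some hypothesis. Our aim is to find out how much is needed.

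Let $\ZZ(R)$ be the set of primitive ideals $P$ of $R$ such that $\Soc(R/P)=0$. By analogy with C*-algebras, we say that $R$ is \emph{of type I} if $\ZZ(R)$ is empty. Exchange rings of type I include both of the above classes. They include all right semiartinian rings, regular or not, since these are exchange rings \cite{Ba02}. They also include rings far from either class, such as the ring of locally constant functions from the Cantor set to a primitive, non-artinian, semiartinian regular ring. In the first section we translate conditions on $\ZZ(R)$ into conditions on the monoid $\CV(R)$ of finitely generated projective modules. In the second section we prove our Main Theorem (Theorem \ref{theo main}): the theorem of Baccella and Spinosa, including its statement on $\KO(R)$, extends to all exchange rings of type I, and $\KO(R)$ is then a dimension group.

For an arbitrary regular ring, the natural substitute for this theorem would be a local-global principle: $R$ is unit-regular as soon as all its prime factor rings are. We prove this principle, for exchange rings, whenever $|\ZZ(R)|<2^{\aleph_0}$ (Theorem \ref{theo local}). In the third section we show that it is false in general (Theorem \ref{theo example}). The counterexample can be taken countable, so the cardinal bound is optimal. Its subdirectly irreducible factor rings are all semiartinian and its Grothendieck group is not free.

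The fourth section concerns ordered groups. We first show that the hypothesis of the Main Theorem cannot be relaxed in the following sense: \emph{every} dimension group with order-unit and of cardinality at most $\aleph_1$ which is not of type I gives rise to a counterexample (Theorem \ref{theo converse}). Then we turn to the problem, raised in \cite{Ba10}, of describing $\KO(R)$ for semiartinian unit-regular rings. This group was computed in \cite{BS} for the ``very well behaved'' rings, where it is a restricted Hahn power of $\BZ$; see also \cite{Ba23}. We solve the problem up to cardinality $\aleph_1$ (Theorem \ref{theo range}) and show that the solution does not persist at $\aleph_2$ (Theorem \ref{theo aleph2}). The last result sharpens examples of Wehrung \cite{We98,We06}. We do not obtain a description for larger cardinalities.

Rings have an identity, modules are right modules and ``primitive'' means right primitive. The symbol $\subset$ allows equality and $0\in\BN$. The classes of a module $E$ in $\CV(R)$ and in $\KO(R)$ are $\overline E$ and $[E]$. For idempotents $e,f$ we write $[e]=[eR]$, and $e\sim f$ when $eR\is fR$. Recall that a regular ring is an exchange ring, and that it has stable rank one exactly when it is unit-regular \cite[Proposition 4.12]{Go}.

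\section{Primitive factor rings with zero socle versus the monoid $\CV(R)$.}

Throughout, $M$ is a conical refinement monoid with its algebraic preorder. An \emph{o-ideal} is a submonoid which is a lower subset, and $\gen a$ is the o-ideal generated by $a$. Given an o-ideal $N$, write $a\equiv b$ if $a+i=b+j$ for some $i,j\in N$. The factor monoids $M/N$ so obtained are again conical refinement monoids, and we call them the \emph{quotients} of $M$. The image of an o-ideal in a quotient is an o-ideal. Refinement gives at once the first two of the following facts, and the third follows by combining them.
\begin{enumerate}
\item[(R1)] If $a\equiv b$, then $a=d+i$ and $b=d+j$ for some $d\in M$ and $i,j\in N$.
\item[(R2)] If $a\equiv b_1+b_2$, then $a=a_1+a_2$ with $a_1\equiv b_1$ and $a_2\equiv b_2$.
\item[(R3)] Let $z\in M/N$. If $z$ lies below the images of $a$ and $b$, then $z$ is the image of some $d\le a,b$. If $2z$ lies below the image of $a$, then $z$ is the image of some $d$ with $2d\le a$.
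\end{enumerate}

Call $a,b$ \emph{orthogonal} if $0$ is their only common lower bound. The set $a^\perp$ of elements orthogonal to $a$ is an o-ideal, and orthogonality passes to quotients by (R3). We call $M$ \emph{prime} if $M\ne0$ and no two nonzero elements are orthogonal; equivalently, any two nonzero o-ideals have nonzero intersection. A \emph{nonzero} element $c$ is
\begin{itemize}
\item \emph{abelian} if $2a\le c$ implies $a=0$;
\item \emph{uniform} if no two nonzero elements below $c$ are orthogonal;
\item an \emph{atom} if it is not a sum of two nonzero elements.
\end{itemize}
If $c$ is abelian and $a+b\le c$, then $a$ and $b$ are orthogonal. Hence the atoms are the elements which are both abelian and uniform. Finally, $M$ is \emph{separative} if $a+c=b+c$ with $c\in\gen a\cap\gen b$ implies $a=b$ (see \cite[Lemma 2.1]{AGOP}).

We use the following known results, where $R$ is an exchange ring.
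\begin{enumerate}
\item[(E1)] $\CV(R)$ is a conical refinement monoid. For every ideal $I$ the ring $R/I$ is an exchange ring, $\CV(I)=\{\overline E\mid E=EI\}$ is an o-ideal and $\CV(R/I)\is\CV(R)/\CV(I)$ \cite[Corollary 1.3, Proposition 1.4]{AGOP}.
\item[(E2)] $R$ has stable rank one if and only if $\CV(R)$ is cancellative \cite[Theorem 9]{Yu}.
\item[(E3)] If $R$ is semiprimitive, every nonzero right ideal contains a nonzero idempotent \cite[Proposition 1.9]{Ni}.
\item[(E4)] If $N$ is an o-ideal of $M$, then $M$ is separative if and only if $N$ and $M/N$ are separative \cite[Theorem 4.5]{AGOP}.
\end{enumerate}
Every o-ideal $N$ of $\CV(R)$ equals $\CV(I)$, where $I$ is the sum of the trace ideals of the modules whose class is in $N$. Let $R_N$ be $R/I$ modulo its Jacobson radical. By (E1) and Nakayama's lemma, $R_N$ is a semiprimitive factor ring of $R$ with $\CV(R_N)\is\CV(R)/N$.

\begin{lem}\label{lem dictionary}
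A semiprimitive exchange ring $R$ is prime if and only if $\CV(R)$ is prime. It has nonzero socle if and only if $\CV(R)$ has an atom.
\end{lem}
\begin{proof}
For ideals $H,K$ we have $\CV(HK)=\CV(H)\cap\CV(K)$, and by (E3) $\CV(H)=0$ only if $H=0$. This gives the first statement. By refinement an atom is the class of some $eR$, and (E3) shows that $eR$ is simple. Conversely, a minimal right ideal is projective and its class is an atom.
\end{proof}

The next lemma is the monoid form of a familiar property of abelian idempotents. By $C(X,\BN)$ and $C(X,\BZ)$ we denote the locally constant functions on $X$.

\begin{lem}\label{lem abelian}
If $c\in M$ is abelian, then $\gen c\is C(X,\BN)$ for some compact Boolean space $X$. If $c$ is an atom, then $\gen c\is\BN$.
\end{lem}
\begin{proof}
A \emph{partition} of $c$ is a finite family of nonzero elements with sum $c$; its members are pairwise orthogonal. Any two partitions have a common refinement. If $\pi'$ refines $\pi$, each member of $\pi'$ lies below exactly one member of $\pi$. So the partitions form an inverse system of finite sets and surjections, whose limit $X$ satisfies $C(X,\BN)=\varinjlim\BN^\pi$. The maps $(m_b)_{b\in\pi}\mapsto\sum m_bb$ define a homomorphism $C(X,\BN)\to\gen c$. It is onto, because every element of $\gen c$ is a sum of elements below $c$.

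Suppose that $\sum_{b\in\pi}m_bb=\sum_{b\in\pi}n_bb$. Refinement and orthogonality give $m_bb=n_bb$ for each $b$. If one of $m_b,n_b$ is zero, so is the other. Otherwise take an $m_b\times n_b$ refinement matrix. Its rows and columns, with zeros omitted, are partitions of the abelian element $b$. A member of a common refinement of all of them lies below exactly one entry of each row and exactly one entry of each column. Hence $m_b=n_b$. If $c$ is an atom, $X$ is a point.
\end{proof}

\begin{lem}\label{lem uniform}
If $c\in M$ is uniform, then $M/c^\perp$ is prime and $\gen c$ maps isomorphically onto an o-ideal of $M/c^\perp$. Moreover $M/c^\perp$ has an atom if and only if $\gen c$ has one.
\end{lem}
\begin{proof}
If $a,b\notin c^\perp$, choose nonzero $a'\le a,c$ and $b'\le b,c$, and then a nonzero $z\le a',b'$. As $z\notin c^\perp$, the quotient is prime. The second assertion follows from (R1), since $\gen c\cap c^\perp=0$. The last one holds because an atom of a prime monoid belongs to every nonzero o-ideal.
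\end{proof}

A \emph{halving sequence} in $M$ is a sequence $(a_n)_{n\in\BN}$ of nonzero elements with $2a_{n+1}\le a_n$ for all $n$. Our use of such sequences is an algebraic counterpart of Glimm's method for C*-algebras \cite{Gl}.

\begin{lem}\label{lem glimm}
Let $(a_n)$ be a halving sequence in $M$ and, by Zorn's lemma, let $N$ be maximal among the o-ideals containing no $a_n$. Then:
\begin{enumerate}
\item $M/N$ is prime and has no abelian element.
\item If $M=\CV(R)$ for an exchange ring $R$, then $R_N$ is primitive with zero socle.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The images of the $a_n$ form a halving sequence in $M/N$, and every nonzero o-ideal contains almost all of them. So $M/N$ is prime. Since functions in $C(X,\BN)$ are bounded, Lemma \ref{lem abelian} excludes abelian elements.

(2) The socle is zero by (1) and Lemma \ref{lem dictionary}. Represent the images of the $a_n$ by $R_N$-modules $E_n$ such that $E_n=E_{n+1}\oplus E'_n$. As $E_0$ is finitely generated and no $E_n$ is zero, $\sum_nE'_n$ lies in a maximal submodule of $E_0$. Every $E_n$ maps onto the corresponding simple factor $U$. If $H$ is a nonzero ideal of $R_N$, then $E_n=E_nH$ for some $n$, whence $U=UH$. So $U$ is faithful.
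\end{proof}

\begin{prodef}\label{pro typeI}
The monoid $M$ has no halving sequence if and only if every nonzero quotient of $M$ has an abelian element; in this case we say that $M$ is \emph{of type I}. An exchange ring $R$ is of type I if and only if $\CV(R)$ is.
\end{prodef}
\begin{proof}
If $M/N$ is nonzero and has no abelian element, then by (R3) for each $a\notin N$ there is $d\notin N$ with $2d\le a$. This yields a halving sequence. The converse is Lemma \ref{lem glimm}(1). If $R$ is of type I, so is $\CV(R)$ by Lemma \ref{lem glimm}(2). If $\CV(R)$ is of type I and $P$ is primitive, then $\CV(R/P)$ is prime and has an abelian element. That element is an atom, so $\Soc(R/P)\ne0$.
\end{proof}

\begin{pro}\label{pro cantor}
Let $R$ be an exchange ring.
\begin{enumerate}
\item If $|\ZZ(R)|<2^{\aleph_0}$, then every nonzero quotient of $\CV(R)$ has an element which is abelian or uniform.
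\item If $|\ZZ(R)|\le\aleph_0$, then every prime semiprimitive factor ring of $R$ is primitive.
\end{enumerate}
\end{pro}
\begin{proof}
Both hypotheses pass to factor rings, so it is enough to consider $R$ itself.

(1) Suppose that $\CV(R)\ne0$ has no such element. By recursion we find nonzero elements $a_s$, indexed by the finite binary words, such that $2a_{s0}\le a_s$, $2a_{s1}\le a_s$ and $a_{s0},a_{s1}$ are orthogonal. For each infinite binary word, Lemma \ref{lem glimm} gives $P\in\ZZ(R)$ such that $a_s\notin\CV(P)$ for all its initial segments $s$. As $\CV(R/P)$ is prime, $\CV(P)$ contains one of $a_{s0},a_{s1}$ for every $s$. So distinct words give distinct ideals, a contradiction.

(2) Suppose that $R$ is prime and semiprimitive, but not primitive. Then $\Soc(R)=0$, so the prime monoid $\CV(R)$ has no abelian element and $\ZZ(R)$ is not empty. List its members as $P_0,P_1,\ldots$, allowing repetitions. Each $\CV(P_n)$ is nonzero, so we can choose recursively a halving sequence with $a_n\in\CV(P_n)$. Lemma \ref{lem glimm} now gives a member of $\ZZ(R)$ which is not in the list.
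\end{proof}

\section{Direct finiteness versus stable rank one.}

Both theorems of this section rest on the following criterion.

\begin{pro}\label{pro criterion}
Let $R$ be an exchange ring with $|\ZZ(R)|<2^{\aleph_0}$. Assume that every prime semiprimitive factor ring of $R$ is directly finite if its socle is nonzero, and has stable rank one if its socle is zero. Then $R$ has stable rank one.
\end{pro}
\begin{proof}
Set $M=\CV(R)$. By Lemma \ref{lem dictionary} and (E2), every prime quotient of $M$ without atoms is cancellative. Hence, by Proposition \ref{pro cantor} and Lemma \ref{lem uniform}, every nonzero quotient $M'$ of $M$ has an element $c$ such that
\begin{enumerate}
\item[(a)] $c$ is abelian, or
\item[(b)] $c$ is uniform and $M'/c^\perp$ is cancellative.
\end{enumerate}
In both cases $\gen c$ is cancellative. By Zorn's lemma $M$ has a maximal separative o-ideal $N$. If $N\ne M$, the above remark for $M'=M/N$ and (E4) give a larger one. Thus $M$ and all its quotients are separative.

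Suppose that $a+w=b+w$ with $a\ne b$. Factor out an o-ideal which is maximal among those modulo which $a\not\equiv b$. In the resulting quotient $M'$ we have $a\ne b$, but $a\equiv b$ modulo every nonzero o-ideal. Take $c\in M'$ as above. By (R1), $a=d+i$ and $b=d+j$ with $i,j\in\gen c$. Therefore
\begin{equation}\label{eq ij}
i\ne j\qquad\text{and}\qquad i+(d+w)=j+(d+w).
\end{equation}
This excludes (b), since $\gen c$ embeds in $M'/c^\perp$.

So $\gen c\is C(X,\BN)$, and we may assume that $k=j(x)-i(x)>0$ for some $x\in X$. Factor out the o-ideal of functions vanishing at $x$. Then $\gen c$ becomes a copy of $\BN$, generated by an atom $s$. Next factor out $s^\perp$. By Lemmas \ref{lem uniform} and \ref{lem dictionary} we arrive at $\CV(R')$, where $R'$ is a prime semiprimitive factor ring of $R$ with nonzero socle, and $s$ is still nonzero. There \eqref{eq ij} reads $w'=ks+w'$, with $w'=i(x)s+d+w$. For the order-unit $u=\overline{R'}$ we get $u+w'=(u+ks)+w'$, and separativity yields $u=u+ks$. This contradicts the direct finiteness of $R'$. Hence $M$ is cancellative and (E2) applies.
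\end{proof}

Recall that the cancellative conical refinement monoids are the positive cones of interpolation groups \cite[Proposition 2.1]{Go2}, and that a \emph{dimension group} is a directed, unperforated interpolation group.

\begin{lem}\label{lem unperf}
If $M$ is cancellative and of type I, then $na\le nb$ with $n\ge1$ implies $a\le b$.
\end{lem}
\begin{proof}
Suppose that $na\le nb$ and $a\nleqslant b$. The hypotheses pass to quotients, so by Zorn's lemma we may assume that $a\le b$ modulo every nonzero o-ideal. Let $c$ be abelian. Then $a\le b+j$ for some $j\in\gen c$, hence $a=d+i$ and $b=d+b'$ with $i\in\gen c$. Cancellation gives $ni\le nb'$, so $ni=b_1+\cdots+b_n$ with all $b_k\le b'$. By interpolation there is $z$ with $b_1,\ldots,b_n\le z\le b',ni$. Then $z\in\gen c$ and $ni\le nz$, so $i\le z$ by Lemma \ref{lem abelian}. Thus $i\le b'$ and $a\le b$, a contradiction.
\end{proof}

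We now introduce the substitute for simp-bases. Let $R$ be an exchange ring of type I. By Proposition \ref{pro typeI} there is a continuous ascending chain $(M_\alpha)_{\alpha\le\xi}$ of o-ideals, from $0$ to $\CV(R)$, such that each $M_{\alpha+1}/M_\alpha$ is generated as an o-ideal by an abelian element. Let
\[
\rho_\alpha\colon M_{\alpha+1}\longrightarrow M_{\alpha+1}/M_\alpha\is C(X_\alpha,\BN)
\]
be the projection. By a theorem of N\"obeling, in the form given by Bergman \cite{No,Be}, for every compact Boolean space $X$ the group $C(X,\BZ)$ has a basis of characteristic functions. So we can choose subsets $\ZA_\alpha\subset M_{\alpha+1}$ such that $\rho_\alpha$ maps $\ZA_\alpha$ bijectively onto a basis of $C(X_\alpha,\BZ)$. Any set $\ZA=\bigcup_{\alpha<\xi}\ZA_\alpha$ obtained in this way is called a \emph{spectral family} of $R$.

\begin{theo}\label{theo main}
Let $R$ be an exchange ring all of whose primitive factor rings have nonzero socle, and let $\ZA$ be any spectral family of $R$. The following are equivalent:
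\begin{enumerate}
\item $R$ has stable rank one.
\item All factor rings of $R$ are directly finite.
\item All primitive factor rings of $R$ are directly finite.
\item $\KO(R)$ is free with the family $([a])_{a\in\ZA}$ as a basis.
\end{enumerate}
If these conditions hold, then $\KO(R)$ is a dimension group.
\end{theo}
\begin{proof}
(1)$\Rightarrow$(2)$\Rightarrow$(3) holds for all rings. As a prime ring with nonzero socle is primitive, (3)$\Rightarrow$(1) follows from Propositions \ref{pro cantor}(2) and \ref{pro criterion}.

(1)$\Leftrightarrow$(4). Let $G_\alpha$ be the subgroup of $\KO(R)$ generated by the image of $M_\alpha$. The rule $\rho_\alpha(a)\mapsto[a]+G_\alpha$ defines an epimorphism
\[
\eta_\alpha\colon C(X_\alpha,\BZ)\longrightarrow G_{\alpha+1}/G_\alpha.
\]
By induction, $G_\alpha$ is generated by the image of $\bigcup_{\beta<\alpha}\ZA_\beta$. Hence (4) holds if and only if every $\eta_\alpha$ is injective.

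Assume (1). If $a,b\in M_{\alpha+1}$ and $[a]-[b]\in G_\alpha$, then cancellation gives $a+i=b+j$ with $i,j\in M_\alpha$. So $\rho_\alpha(a)=\rho_\alpha(b)$, and $\eta_\alpha$ is injective. Conversely, assume that all $\eta_\alpha$ are injective. We show by induction that $M_\alpha\to\KO(R)$ is injective; only the successor step needs proof. If $a,b\in M_{\alpha+1}$ and $[a]=[b]$, then $\rho_\alpha(a)=\rho_\alpha(b)$. By (R1), $a=d+i$ and $b=d+j$ with $i,j\in M_\alpha$. Then $[i]=[j]$, hence $i=j$ and $a=b$. Thus $\CV(R)$ is cancellative.

The last statement follows from Lemma \ref{lem unperf}.
\end{proof}

\begin{re}
Let $R$ be semiartinian and regular. Take a complete and irredundant set of eventually simple projective modules in the sense of \cite{BS}, and well-order it so that the Loewy length does not decrease. The members of length at most $\beta$ generate the o-ideal $\CV(\Soc_\beta(R))$, so each member is an atom modulo the o-ideal generated by its predecessors. We get a spectral family in which each $X_\alpha$ is a point, and (4) says that it gives a simp-basis. Thus Theorem \ref{theo main} contains the Main Theorem of \cite{BS}. It also contains the theorems of Fisher--Snider and Yu quoted in the introduction.
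\end{re}

Since stable rank one passes to factor rings, Propositions \ref{pro criterion} and \ref{pro cantor}(2) also prove the following local-global principle.

\begin{theo}\label{theo local}
Let $R$ be an exchange ring.
\begin{enumerate}
\item If $|\ZZ(R)|<2^{\aleph_0}$, then $R$ has stable rank one if and only if all its prime factor rings have stable rank one.
\item If $|\ZZ(R)|\le\aleph_0$, then $R$ has stable rank one if and only if all its primitive factor rings have stable rank one.
\end{enumerate}
\end{theo}

\section{Unit-regularity is not determined by the prime factor rings.}

Our building block is a version with coefficients of Bergman's ring \cite[Examples 5.10 and 5.12]{Go}, close to O'Meara's description of that ring as recalled in \cite[Construction 4.3]{AGOPP}. We make it into a functor and pass to a fixed point by the usual iteration from the initial object \cite{Ad}. We use the exact sequence
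\begin{equation}\label{eq K}
\KI(B)\to\KI(B/I)\xrightarrow{\ \partial\ }\KO(I)\to\KO(B)\to\KO(B/I)
\end{equation}
of a ring $B$ and an ideal $I$ (see \cite[Sections 1.5 and 2.5]{Ro}).

Fix a field $F$; tensor products are over $F$. Let $L=F(t)$, regarded inside $\End_F(L)$ by multiplication. Let $p$ be the projection of $L$ onto $O=F[t]_{(t)}$ along $t^{-1}F[t^{-1}]$, and let $\res(g)$ be the coefficient of $t^{-1}$ in the Laurent expansion of $g$ at $0$. Denote by $S$ the span of the operators
\[
\theta_{g,h}\colon z\longmapsto\res(hz)\,g\qquad(g,h\in L).
\]
The pairing $\res(hz)$ is nondegenerate. So, by Litoff's theorem \cite[Chapter IV]{Ja}, $S$ is a directed union of subalgebras isomorphic to full matrix algebras over $F$. The adjoint of $p$ for this pairing is $1-p$, hence $S$ is closed under multiplication on either side by $p$ and by $L$.

The idempotents $\ep_+=\theta_{1,t^{-1}}\in pSp$ and $\ep_-=\theta_{t^{-1},1}\in(1-p)S(1-p)$ satisfy
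\begin{equation}\label{eq comm}
pt-tp=t\ep_-=\ep_+t .
\end{equation}
The elements $g\in L$ with $pg-gp\in S$ form a subfield containing $F$ and $t$, so they exhaust $L$. Therefore $\sigma(g)=pgp+(1-p)g(1-p)$ commutes with $p$ and lies in $g+S$. By \eqref{eq comm}, the operators $v=t(1-\ep_-)$ and $v'=(1-\ep_-)t^{-1}$ commute with $p$ as well, and
\begin{equation}\label{eq v}
v'v=1-\ep_-,\qquad vv'=1-\ep_+ .
\end{equation}

A \emph{pointed algebra} is a nonzero regular $F$-algebra $A$ with a distinguished idempotent $e$. We always write $f=1-e$ and
\[
\delta(A)=[e]-[f]\in\KO(A).
\]
Morphisms of pointed algebras preserve $1$ and $e$. We work in $A\otimes\End_F(L)$, identifying an operator $z$ with $1\otimes z$. Set
\[
T=A\otimes S,\qquad q_0=e\otimes p+f\otimes(1-p),\qquad q_1=1-q_0 .
\]
Then $L\oplus T$ is an algebra with $T$ as an ideal, and we define
\[
\Phi(A)=\{z\in L\oplus T\mid zq_0=q_0z\}.
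\]
For an ideal $H$ of $A$ and $i=0,1$, the set $I_i(H)=q_i(H\otimes S)q_i$ is an ideal of $\Phi(A)$. Writing $I_i=I_i(A)$, we have $I_0I_1=I_1I_0=0$ and
\begin{equation}\label{eq Phi}
\Phi(A)=\sigma(L)\oplus I_0\oplus I_1,\qquad\Phi(A)/(I_0\oplus I_1)\is L .
\end{equation}
Thus $\Phi$ is a functor which preserves injections and directed unions. If $H\ne A$, then $\Phi(A)\to\Phi(A/H)$ is onto with kernel $I_0(H)\oplus I_1(H)$. Interchanging $e$ and $f$ interchanges $I_0$ and $I_1$. Finally, consider the orthogonal idempotents
\[
x=q_0\ep_+=e\otimes\ep_+,\qquad y=q_0\ep_-=f\otimes\ep_-
\]
of $I_0$. Since $v,v'\in\Phi(A)$, it follows from \eqref{eq v} that
\begin{equation}\label{eq xy}
1-x\sim1-y\quad\text{in }\Phi(A)/I_1 .
\end{equation}

\begin{lem}\label{lem Phi}
Let $A$ be a pointed algebra.
\begin{enumerate}
\item $\Phi(A)$ is regular and its proper ideals are the $I_0(H_0)\oplus I_1(H_1)$, where $H_0,H_1$ are ideals of $A$.
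\item There is an isomorphism $\iota\colon A\to(x+y)\Phi(A)(x+y)$ such that $\iota(e)=x$, $\iota(f)=y$ and $\iota^{-1}(I_0(H))=H$ for all ideals $H$. It induces isomorphisms $\CV(A)\is\CV(I_0)$, $\KO(A)\is\KO(I_0)$ and a monomorphism $\iota_*\colon\KO(A)\to\KO(\Phi(A))$.
\item If $A$ is semiartinian, so is $\Phi(A)$.
\item If $A$ is unit-regular and $e\sim f$, then $\Phi(A)$ is unit-regular.
\item If $\Phi(A)/I_1$ is unit-regular, then $e\sim f$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) As $T$ is a directed union of matrix rings over $A$, it is regular and its ideals are the $H\otimes S$. So $I_i=q_iTq_i$ is regular, and $\Phi(A)$ is regular by \eqref{eq Phi} and \cite[Lemma 1.3]{Go}. Let $K$ be an ideal of $\Phi(A)$, set $K_i=K\cap I_i$ and write $TK_iT=H_i\otimes S$. By regularity,
\[
K\cap(I_0\oplus I_1)=K_0\oplus K_1,\qquad K_i=I_iK_iI_i=q_iTK_iTq_i=I_i(H_i).
\]
Suppose that $K\not\subset I_0\oplus I_1$. Then $1-z\in K$ for some $z\in T$. The element $z$ involves finitely many operators of finite rank, so there are rank one idempotents $\zeta_+\in pSp$ and $\zeta_-\in(1-p)S(1-p)$ with $z\zeta_\pm=0$. Hence $\zeta_\pm=(1-z)\zeta_\pm\in K$, and so $e\otimes\zeta_+$ and $f\otimes\zeta_-$ belong to $K_0$. Thus $H_0=A$. Likewise $H_1=A$, and $K=\Phi(A)$.

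(2) Conjugation by $w=e\otimes1+f\otimes t^{-1}$ preserves every $H\otimes S$ and carries $\ep_+$ to $x+y$. So $\iota(a)=w(a\otimes\ep_+)w^{-1}$ defines an isomorphism onto $(x+y)T(x+y)=(x+y)\Phi(A)(x+y)$ with the stated properties. The idempotent $x+y$ generates $T$ as an ideal of $T$, hence it generates $I_0$ as an ideal of $I_0$. By Morita invariance, $\CV(A)\is\CV(I_0)$ and $\KO(A)\is\KO(I_0)\is\KO(T)$. The extension $L\oplus T\to L$ splits, so $\KO(T)\to\KO(L\oplus T)$ is injective by \eqref{eq K}. The resulting monomorphism $\KO(A)\to\KO(L\oplus T)$ factors through $\iota_*$.

(3) By (1), (2) and symmetry, a nonzero factor ring of $\Phi(A)$ either is $L$, or has a corner isomorphic to a nonzero factor ring of $A$. In both cases it has a corner which is a division ring, hence a nonzero socle.

(4) By Vaserstein's criterion \cite[Lemma 3.5]{Ba95}, a regular ring $B$ with an ideal $I$ is unit-regular provided that $B/I$ and all $hBh$, with $h=h^2\in I$, are unit-regular and that units lift modulo $I$. Take $B=\Phi(A)$ and $I=I_0\oplus I_1$. If $h=h_0+h_1\in I$, then $hBh=h_0Th_0\times h_1Th_1$. Each factor is a directed union of corners of matrix rings over $A$, hence is unit-regular. As $e\sim f$, there is $s\in A$ with $s^2=1$ and $ses=f$. The element $\omega=1\otimes p+s\otimes(1-p)$ satisfies $\omega^2=1$ and $\omega q_0\omega=e\otimes1$. Moreover
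\[
\omega g-g\omega=(1-s)\otimes(pg-gp)\in T\qquad(g\in L).
\]
So $g\mapsto\omega g\omega$ is a homomorphism $L\to\Phi(A)$ which splits the projection, and units lift.

(5) Cancellation in \eqref{eq xy} gives $x\sim y$ modulo $I_1$, and the corner of $\Phi(A)/I_1$ at $x+y$ is $\iota(A)$.
\end{proof}

Now we define a functor from pointed algebras to pointed algebras:
\[
\Theta(A)=\BM_2(\Phi(A)),\quad\text{with distinguished idempotent}\quad e^*=\diag(1-y,\,x).
\]
Since $1-e^*=\diag(y,1-x)$, under the identification $\KO(\Theta(A))=\KO(\Phi(A))$ we have
\begin{equation}\label{eq delta}
\delta(\Theta(A))=2([x]-[y])=2\iota_*(\delta(A)).
\end{equation}
Call a pointed algebra \emph{balanced} if it is unit-regular and $e\sim f$.

\begin{lem}\label{lem Theta}
We have $e^*\sim1-e^*$ both modulo $\BM_2(I_0)$ and modulo $\BM_2(I_1)$. If $A$ is balanced, so is $\Theta(A)$.
\end{lem}
\begin{proof}
Over any factor ring of $\Phi(A)$ in which $x\sim y$ or $1-x\sim1-y$, both $e^*$ and $1-e^*$ are equivalent to $\diag(1,0)$. The first relation holds modulo $I_0$, and it holds in $\Phi(A)$ itself if $e\sim f$. The second holds modulo $I_1$ by \eqref{eq xy}. It remains to apply Lemma \ref{lem Phi}(4).
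\end{proof}

So $\Theta$ keeps the obstruction $\delta$ alive in $\KO$, but makes it vanish modulo every prime ideal. In the limit this produces the example.

\begin{theo}\label{theo example}
For every field $F$ there is a regular $F$-algebra $R$, of cardinality $\max(|F|,\aleph_0)$, such that:
\begin{enumerate}
\item every prime factor ring of $R$ is unit-regular;
\item $R$ is not unit-regular and the abelian group $\KO(R)$ is not free;
\item every subdirectly irreducible factor ring of $R$ is semiartinian.
\end{enumerate}
\end{theo}
\begin{proof}
Let $A_0=F\times F$ with $e=(1,0)$, and let $A_{n+1}=\Theta(A_n)$. There is a unique morphism $j_0\colon A_0\to A_1$. It is injective, since $e^*$ maps to $\diag(1,0)$ in $\BM_2(L)$. Set $j_{n+1}=\Theta(j_n)$, regard these injections as inclusions and let $R=\bigcup_nA_n$. As $\Theta$ preserves directed unions, we may identify the pointed algebras $R$ and $\Theta(R)$ in such a way that $A_{n+1}\subset R$ corresponds to $\Theta(A_n)\subset\Theta(R)$. Below, $I_0$ and $I_1$ are the ideals of $\Phi(R)$.

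(1) Let $P$ be a prime ideal of $R=\Theta(R)$. Since $I_0I_1=0$, Lemma \ref{lem Phi}(1) gives
\[
P=\BM_2(I_i(Q)\oplus I_{1-i})
\]
for some $i$ and some ideal $Q$ of $R$. From $I_i(H)I_i(H')\subset I_i(HH')$ and Lemma \ref{lem Phi}(2) we see that $Q$ is prime or $Q=R$. In the latter case replace $Q$ by any prime ideal. In both cases the projection $R\to R/P$ factors as
\begin{equation}\label{eq factor}
\Theta(R)\longrightarrow\Theta(R/Q)\longrightarrow R/P,\qquad Q\text{ prime}.
\end{equation}

We prove by induction on $n$ that, \emph{for every prime ideal $P$, the image of $A_n$ in $R/P$ is contained in a balanced pointed subalgebra}. This clearly implies (1). By Lemma \ref{lem Theta} the distinguished idempotent of $R/P$ is equivalent to its complement. So it is the first diagonal matrix unit of a unital subalgebra isomorphic to $\BM_2(F)$, which settles the case $n=0$. Assume the statement for $n$ and take $Q$ as in \eqref{eq factor}. The image of $A_n$ in $R/Q$ lies in a balanced subalgebra $C$. Then the image of $A_{n+1}=\Theta(A_n)$ in $\Theta(R/Q)$ lies in $\Theta(C)$, which is balanced by Lemma \ref{lem Theta}. The image of $\Theta(C)$ in $R/P$ is the required subalgebra.

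(2) The element $\delta(A_0)$ has infinite order. By \eqref{eq delta} and the injectivity of $\iota_*$, so has every $\delta(A_n)$. As $\KO$ commutes with direct limits, $\delta=\delta(R)$ is nonzero. Hence $e\not\sim f$ in $R$, and by Lemma \ref{lem Phi}(5) neither $\Phi(R)$ nor $R=\BM_2(\Phi(R))$ is unit-regular. For $A=R$ the map $\iota_*$ is an endomorphism of $\KO(R)$, and \eqref{eq delta} gives $\delta=2^n\iota_*^n(\delta)$ for all $n$. A free abelian group has no nonzero element divisible by all powers of $2$.

(3) We prove by induction on $n$ that, \emph{if $K$ is an ideal of $R$ and $a\in A_n\setminus K$, then there is an ideal $K'\supset K$ such that $a\notin K'$ and $R/K'$ is semiartinian}. Write $K=\BM_2(I_0(H_0)\oplus I_1(H_1))$. If $a\notin\BM_2(I_0\oplus I_1)$, take this ideal as $K'$; this covers the case $n=0$. Otherwise, for some $i$ and some entry $b$ of $a$, the element $q_ib\in A_{n-1}\otimes S$ is not in $H_i\otimes S$. So one of its coefficients $c\in A_{n-1}$, relative to an $F$-basis of $S$, is not in $H_i$. By induction there is $H'\supset H_i$ with $c\notin H'$ and $R/H'$ semiartinian. Set $K'=\BM_2(I_i(H')\oplus I_{1-i})$. Then $K\subset K'$, $a\notin K'$, and $R/K'$ is a factor ring of $\Theta(R/H')$, which is semiartinian by Lemma \ref{lem Phi}(3).

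If $R/K$ is subdirectly irreducible, choose $a\notin K$ whose image lies in the smallest nonzero ideal. Then necessarily $K'=K$.
\end{proof}

\begin{re}
If $F$ is countable, then $|\ZZ(R)|\le2^{\aleph_0}$, so the bound in Theorem \ref{theo local}(1) is optimal. Every factor ring of $R$ is a subdirect product of unit-regular rings, hence is stably finite. So Theorem \ref{theo main} becomes false if a nonzero socle is required only of the subdirectly irreducible factor rings.
\end{re}

\section{The ordered group $\KO(R)$ for rings of type I and for semiartinian rings.}

In this section we use a theorem of Goodearl and Handelman \cite[Theorem 1.5]{GH}: every dimension group with order-unit $(G,u)$ such that $|G|\le\aleph_1$ is isomorphic to $(\KO(A),[A])$ for some locally matricial, hence unit-regular, $F$-algebra $A$.

Our first goal is a converse to the Main Theorem. It is obtained from an extension with infinitesimal index, an idea for which we refer to \cite[Example 3.2]{AOT} and, for C*-algebras, to \cite{LR}. For a pointed algebra $A$, set $\Psi(A)=\Phi(A)/I_1$.

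\begin{lem}\label{lem Psi}
The map $(n,g)\mapsto n[\Psi(A)]+\iota_*(g)$ induces an isomorphism
\[
\BZ\times\bigl(\KO(A)/\BZ\delta(A)\bigr)\is\KO(\Psi(A)).
\]
The positive elements are the pairs $(n,g)$ with $n>0$, and the pairs $(0,g)$ with $g$ in the image of $\KO(A)^+$.
\end{lem}
\begin{proof}
We apply \eqref{eq K} to $\Psi(A)$ and $I_0$. The group $\KI(L)=L^\times$ is generated by $O^\times$ and $t$. If $g\in O^\times$, then $g$ and $g^{-1}$ leave $O$ invariant, so $\sigma(g)$ is a unit with inverse $\sigma(g^{-1})$ and $\partial(g)=0$. Since $v,v'$ lift $t,t^{-1}$, it follows from \eqref{eq v} that $\partial(t)=\pm([x]-[y])$. Together with Lemma \ref{lem Phi}(2), this gives the isomorphism.

The first coordinate of $[E]$ is $\dim_LE/EI_0$, and it is zero exactly when $\overline E\in\CV(I_0)\is\CV(A)$. The idempotents $e\otimes t^m\ep_+t^{-m}+f\otimes t^{-m}\ep_-t^m$ of $I_0$, for $m\in\BN$, are pairwise orthogonal and equivalent to $x+y$. So $[\Psi(A)]$ dominates all multiples of $\iota_*([A])$, and every pair with $n>0$ is positive.
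\end{proof}

For a partially ordered abelian group $G$, let $G^\sharp$ be $\BZ\times G$ with the lexicographic order.

\begin{theo}\label{theo converse}
Let $G$ be a dimension group with an order-unit $u$ and $|G|\le\aleph_1$. The following are equivalent:
\begin{enumerate}
\item $G^+$ is of type I.
\item Every regular ring $R$ with stably finite factor rings and with $\KO(R)\is G^\sharp$, as ordered groups, is unit-regular.
\end{enumerate}
\end{theo}
\begin{proof}
(1)$\Rightarrow$(2). By stable finiteness, a halving sequence in $\CV(R)$ would give one in $(G^\sharp)^+$. Its first coordinates would eventually vanish, contrary to (1). So $R$ is of type I and Theorem \ref{theo main} applies.

(2)$\Rightarrow$(1). Suppose that $G^+$ is not of type I. By Lemma \ref{lem glimm} it has a prime quotient $G^+/N$ without atoms. Set $U=G^+\setminus N$, so that $u\in U$ and $U+G^+\subset U$. By (R3) the set $U$ is downward directed, and by (R2) each of its elements is a sum of two elements of $U$. Order $\widetilde G=G\times\BZ$ by the cone
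\[
(G^+\times\{0\})\cup(U\times\BZ).
\]
This group is unperforated and $(2u,1)$ is an order-unit.

To check interpolation, let $(a_i,k_i)\le(b_j,l_j)$ for $i,j=1,2$, and choose $z\in G$ with $a_i\le z\le b_j$. Call one of the four bounds \emph{tight} if the corresponding difference $z-a_i$ or $b_j-z$ lies in $N$. Then $(z,k)$ interpolates as soon as $k$ is the second coordinate of every tight bound. If $(a_i,k_i)$ and $(b_j,l_j)$ are both tight, then $b_j-a_i\in N$ and $k_i=l_j$. So $k$ exists when there are tight bounds on both sides. If no upper bound is tight, choose $w,w'\in U$ with $w+w'\le b_1-z,\,b_2-z$. After replacing $z$ by $z+w$, no bound is tight. The remaining case is symmetric.

Thus $(\widetilde G,(2u,1))\is(\KO(A),[A])$ for a unit-regular $F$-algebra $A$. Choose $e\in A$ with $[e]=(u,1)$ and $[f]=(u,0)$, so that $\delta=\delta(A)=(0,1)$. The regular ring $R=\Psi(A)$ is not unit-regular by Lemma \ref{lem Phi}(5), and $\KO(R)\is G^\sharp$ by Lemma \ref{lem Psi}.

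The nonzero factor rings of $R$ are $L$ and the rings $\Psi(A/H)$ with $H\ne A$. Suppose that $\Psi(A/H)$ is not stably finite. Then some nonzero projective module has zero class. By Lemma \ref{lem Psi} and its proof, this module comes from a nonzero $A/H$-module with class $k\delta(A/H)$, for some $k\in\BZ$. As $A/H$ is unit-regular, $k\delta(A/H)>0$. Hence $k\delta+h\ge0$ for some $h=(g,m)\in\CV(H)\subset\widetilde G^+$. If $g\in N$, then $m=0=k+m$, so $k=0$. If $g\in U$, then $-h\le\delta\le h$, so $\delta(A/H)=0$. Both cases are impossible. So all factor rings of $R$ are stably finite, and (2) fails.
\end{proof}

A partially ordered set is \emph{scattered} if it contains no chain order isomorphic to $\BQ$.

\begin{theo}\label{theo range}
Let $(G,u)$ be a partially ordered abelian group with order-unit such that $|G|\le\aleph_1$.
\begin{enumerate}
\item $(G,u)\is(\KO(R),[R])$ for a unit-regular ring $R$ of type I if and only if $G$ is an interpolation group and $G^+$ has no halving sequence.
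\item $(G,u)\is(\KO(R),[R])$ for a semiartinian unit-regular ring $R$ if and only if $G$ is a scattered interpolation group.
\end{enumerate}
The ``only if'' parts hold in every cardinality.
\end{theo}
\begin{proof}
If $R$ is unit-regular, then $\KO(R)$ is an interpolation group with positive cone $\CV(R)$. If $G$ is an interpolation group and $G^+$ is of type I, then $G$ is a dimension group by Lemma \ref{lem unperf}, so $(G,u)$ is realized by a unit-regular ring. Thus (1) follows from Proposition \ref{pro typeI}.

By Lemma \ref{lem dictionary}, a regular ring $R$ is semiartinian if and only if every nonzero quotient of $\CV(R)$ has an atom. As atoms are abelian, (2) follows once we show that an interpolation group $G$ is scattered if and only if every nonzero quotient of $G^+$ has an atom.

Now $G$ fails to be scattered exactly when it contains a copy of the chain of dyadic rationals in $[0,1]$. Passing to increments and to partial sums, we see that this means that there are elements $a_s>0$, indexed by the finite binary words, with $a_s=a_{s0}+a_{s1}$. A nonzero quotient without atoms yields such a family by (R2). Conversely, given such a family, let $N$ be maximal among the o-ideals containing no $a_s$. If $G^+/N$ had an atom $c$, then $\gen c\is\BN$ would contain the image of some $a_s$. This is impossible, since that image is a sum of arbitrarily many nonzero elements.
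\end{proof}

Wehrung found dimension groups of cardinality $\aleph_2$ which are not realized by unit-regular rings \cite{We98}, even with an order-unit $u$ of index two, meaning that $0\le3g\le u$ forces $g=0$ \cite{We06}. Our last result shows that there is a scattered one. Following Wehrung, we rely on Kuratowski's free set theorem \cite{Ku}: if $|\Lambda|\ge\aleph_2$ and $\Gamma$ assigns a finite subset of $\Lambda$ to each two-element subset, then there is a three-element set $\tau\subset\Lambda$ such that $\nu\notin\Gamma(\tau\setminus\{\nu\})$ for all $\nu\in\tau$.

\begin{theo}\label{theo aleph2}
There is a scattered dimension group $G$ of cardinality $\aleph_2$, with an order-unit of index two, such that $G^+\not\is\CV(R)$ for every regular ring $R$. Hence both parts of Theorem \ref{theo range} fail in cardinality $\aleph_2$.
\end{theo}
\begin{proof}
Let $|\Lambda|=\aleph_2$ and let $\Delta$ be the set of three-element subsets of $\Lambda$. We consider integer-valued functions on the disjoint union $\Lambda\sqcup\Delta$, ordered pointwise. Let $u$ equal $1$ on $\Lambda$ and $2$ on $\Delta$. For $\lambda\in\Lambda$, let $g_\lambda$ be the characteristic function of $\{\lambda\}\sqcup\{\tau\in\Delta\mid\lambda\in\tau\}$. Let $G$ be the group of all functions
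\[
g=cu+\sum_{\lambda}n_\lambda g_\lambda+s,
\]
where $c,n_\lambda\in\BZ$, almost all $n_\lambda$ are zero and $s$ is supported on a finite subset of $\Delta$. Clearly $G$ is unperforated and $u$ is an order-unit of index two. The restrictions to $\Lambda$ are all the functions which are constant off a finite set. If $g$ vanishes on $\Lambda$, then $g=s$.

Suppose that $g\ge0$ on $\Lambda$. For almost all $\tau\in\Delta$ we have $s(\tau)=0$ and we can write $\tau=\{\lambda,\mu,\nu\}$ with $n_\nu=0$, so that $g(\tau)=g(\lambda)+g(\mu)\ge0$. Now let $a_1,a_2\le b_1,b_2$ in $G$ and take $z\in G$ equal to $\max(a_1,a_2)$ on $\Lambda$. By the above, $a_i\le z\le b_j$ off a finite subset of $\Delta$, and on that subset we are free to correct $z$. So $G$ is a dimension group.

Suppose that there are elements $a_r>0$, indexed by the finite binary words, with $a_r=a_{r0}+a_{r1}$. An additive function with values in $\BN$ must vanish at some $a_r$, and then on the whole subtree starting there. Apply this successively to the coefficient $c$, to the sum of the values on $\Lambda$, and to the sum of the values on $\Delta$; each sum is finite on the subtree given by the previous step. We reach an $a_r=0$, a contradiction. So $G$ is scattered.

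Assume that $\CV(R)=G^+$ with $R$ regular. Replacing $R$ by the endomorphism ring of a projective generator of class $u$, we may assume that $\overline R=u$. Choose idempotents $e_\lambda$ with $\overline{e_\lambda R}=g_\lambda$. For $\lambda\ne\mu$, the module $e_\lambda e_\mu R$ is a direct summand of $e_\lambda R$ and an image of $e_\mu R$. So its class $h_{\lambda\mu}$ lies below $g_\lambda$ and $g_\mu$. Then $h_{\lambda\mu}$ vanishes on $\Lambda$ and has finite support in $\Delta$. Let $\Gamma(\{\lambda,\mu\})$ be the union of the triples in the support of $h_{\lambda\mu}+h_{\mu\lambda}$. Kuratowski's theorem gives $\tau\in\Delta$ such that $h_{\lambda\mu}(\tau)=0$ for all distinct $\lambda,\mu\in\tau$.

The o-ideal $\{g\in G^+\mid g(\tau)=0\}$ is $\CV(P)$ for an ideal $P$. The three idempotents $e_\lambda$ with $\lambda\in\tau$ are pairwise orthogonal modulo $P$. By (E1),
\[
\sum_{\lambda\in\tau}g_\lambda\le u+h\qquad\text{for some }h\in\CV(P).
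\]
Evaluating at $\tau$ we obtain $3\le2$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} J. Ad\'amek, \emph{Free algebras and automata realizations in the language of categories}, Comment. Math. Univ. Carolinae \textbf{15} (1974), 589--602.

\bibitem{AGOP} P. Ara, K. R. Goodearl, K. C. O'Meara, and E. Pardo, \emph{Separative cancellation for projective modules over exchange rings}, Israel J. Math. \textbf{105} (1998), 105--137.

\bibitem{AGOPP} P. Ara, K. R. Goodearl, K. C. O'Meara, E. Pardo, and F. Perera, \emph{Regular ring properties degraded through inverse limits}, arXiv:2405.06837.

\bibitem{AOT} P. Ara, K. C. O'Meara, and D. V. Tyukavkin, \emph{Cancellation of projective modules over regular rings with comparability}, J. Pure Appl. Algebra \textbf{107} (1996), 19--38.

\bibitem{Ba95} G. Baccella, \emph{Semiartinian $V$-rings and semiartinian von Neumann regular rings}, J. Algebra \textbf{173} (1995), 587--612.

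\bibitem{Ba02} G. Baccella, \emph{Exchange property and the natural preorder between simple modules over semi-Artinian rings}, J. Algebra \textbf{253} (2002), 133--166.

\bibitem{Ba10} G. Baccella, \emph{Representation of artinian partially ordered sets over semiartinian von Neumann regular algebras}, J. Algebra \textbf{323} (2010), 790--838.

\bibitem{Ba23} G. Baccella, \emph{Representation of partially ordered sets over von Neumann regular algebras. More prime, non-primitive regular rings}, arXiv:2312.12194.

\bibitem{BS} G. Baccella and L. Spinosa, \emph{$K_0$ of semiartinian von Neumann regular rings. Direct finiteness versus unit-regularity}, Algebr. Represent. Theory \textbf{20} (2017), 1189--1213.

\bibitem{Be} G. M. Bergman, \emph{Boolean rings of projection maps}, J. London Math. Soc. (2) \textbf{4} (1972), 593--598.

\bibitem{FS} J. W. Fisher and R. L. Snider, \emph{On the von Neumann regularity of rings with regular prime factor rings}, Pacific J. Math. \textbf{54} (1974), 135--144.

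\bibitem{Gl} J. Glimm, \emph{Type I C*-algebras}, Ann. of Math. (2) \textbf{73} (1961), 572--612.

\bibitem{Go} K. R. Goodearl, \emph{Von Neumann regular rings}, second ed., Krieger, Malabar, 1991.

\bibitem{Go2} K. R. Goodearl, \emph{Partially ordered abelian groups with interpolation}, Math. Surveys Monogr., vol. 20, Amer. Math. Soc., Providence, 1986.

\bibitem{GH} K. R. Goodearl and D. E. Handelman, \emph{Tensor products of dimension groups and $K_0$ of unit-regular rings}, Canad. J. Math. \textbf{38} (1986), 633--658.

\bibitem{Ja} N. Jacobson, \emph{Structure of rings}, revised ed., Amer. Math. Soc., Providence, 1964.

\bibitem{Ku} C. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. \textbf{38} (1951), 14--17.

\bibitem{LR} H. Lin and M. R{\o}rdam, \emph{Extensions of inductive limits of circle algebras}, J. London Math. Soc. (2) \textbf{51} (1995), 603--613.

\bibitem{Ni} W. K. Nicholson, \emph{Lifting idempotents and exchange rings}, Trans. Amer. Math. Soc. \textbf{229} (1977), 269--278.

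\bibitem{No} G. N\"obeling, \emph{Verallgemeinerung eines Satzes von Herrn E. Specker}, Invent. Math. \textbf{6} (1968), 41--55.

\bibitem{Ro} J. Rosenberg, \emph{Algebraic $K$-theory and its applications}, Grad. Texts in Math., vol. 147, Springer, New York, 1994.

\bibitem{We98} F. Wehrung, \emph{Non-measurability properties of interpolation vector spaces}, Israel J. Math. \textbf{103} (1998), 177--206.

\bibitem{We06} F. Wehrung, \emph{A $K_0$-avoiding dimension group with an order-unit of index two}, J. Algebra \textbf{301} (2006), 728--747.

\bibitem{Yu} H.-P. Yu, \emph{Stable range one for exchange rings}, J. Pure Appl. Algebra \textbf{98} (1995), 105--109.

\end{thebibliography}

\end{document}
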